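\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact bounds on the time scale for the onset of Fickian diffusion
in supercooled liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that the time for the onset of Fickian diffusion
grows faster upon cooling than the $\alpha$ relaxation time
$\tau_\alpha$. We derive bounds on the onset time that hold for
many-particle Brownian dynamics at every temperature. When the onset is
defined through the inverse-square non-Gaussian parameter, it exceeds
$\tau_\alpha$ by at least a factor $\ln X-1.3$ once the Stokes-Einstein
product $X=k_0^2D\tau_\alpha$ reaches 10. Unbounded violation of the
Stokes-Einstein relation therefore forces the ratio of the two times to
diverge. The logarithm is optimal among dynamics obeying detailed balance.
We also show that the long-time tails of the second and fourth moments of
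the displacement define a time $\tau_*$ such that
$|F_s(k;t)-e^{-Dk^2t}|\le10Dk^2\tau_*$ for all $k$ and $t$. This inequality
is sharp up to a universal factor. It fixes the Fickian crossover length
and bounds from above the onset time defined through the peak of the
distribution of displacements.
\end{abstract}
\maketitle

In a supercooled liquid the distribution of single-particle displacements
remains non-Gaussian long after the structure has relaxed. The time at
which it finally becomes Gaussian has attracted attention as a probe of how
long dynamic heterogeneities survive \cite{Ediger}. Szamel and Flenner
\cite{SF} measured this time in Brownian Dynamics simulations of a
Lennard-Jones mixture. Its ratio to the $\alpha$ relaxation time
$\tau_\alpha$ rose from 6.5 to 31 upon cooling. The rise slowed at the
lowest temperatures, which has been read as a tendency to saturate
\cite{Stariolo}. On the other hand, later molecular dynamics simulations
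were fitted by an onset time proportional to $\tau_\alpha^{1.2}$
\cite{Das}. Even the meaning of the time scale is disputed. Rusciano
\textit{et al.} \cite{Rusciano} extracted it from the late decay of the
usual non-Gaussian parameter, while Berthier, Flenner and Szamel \cite{BFS}
objected that a power-law decay singles out no time. On the theoretical
side, the crossover has been studied with random walk models
\cite{BCG,CBK} and approximate closures \cite{Chong}. In particular,
Ref.~\cite{BCG} divided the particles into persistent and diffusing ones
and predicted a crossover length proportional to $(D\tau_\alpha)^{1/2}$,
where $D$ is the self-diffusion coefficient. We are not aware of any bound
on the onset time derived from the many-particle dynamics itself. Thus it
is not known whether the growth seen in Ref.~\cite{SF} has to continue, or
which quantity sets the onset time.

Our aim is to address both questions with inequalities that involve no
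closure and no assumed form of the relaxation.

We use the two indicators of Ref.~\cite{SF}. The first is the distribution
$P(\log_{10}\delta r;t)$ of the logarithm of the displacement. For Gaussian
displacements its peak has height $P_G\approx2.13$, and $\tau_F$ denotes
the time after which the peak stays at or above $0.9P_G$. The second is the
non-Gaussian parameter of Ref.~\cite{FS},
\begin{equation}
\gamma(t)=\tfrac13\langle\delta r^2\rangle\langle1/\delta r^2\rangle-1,
\end{equation}
and $\tau_\gamma$ denotes the time after which $\gamma$ stays at or below
$1/3$. The incoherent intermediate scattering function is averaged over
directions, $F_s(k;t)=\langle\sin(k\delta r)/(k\delta r)\rangle$. As usual,
$F_s(k_0;\tau_\alpha)=1/e$ at a fixed microscopic wave number $k_0$. We
measure the violation of the Stokes-Einstein relation by
\begin{equation}
X=k_0^2D\tau_\alpha ,
\end{equation}
which equals 1 for a free Brownian particle.

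We do not prove that $X$ grows upon cooling in any particular liquid. That
is an empirical fact \cite{Ediger,Das}, and we determine what follows from
it.

The system consists of $N$ particles in a periodic cubic box. They are in
equilibrium and move by Brownian dynamics with bare diffusion coefficient
$D_0$. The potential energy $U$ is smooth and has the symmetry of the cube.
For the mixture of Ref.~\cite{KA} this means capping the core at an
arbitrarily high energy and smoothing the cutoff. No constant in our bounds
depends on $U$, $N$ or the temperature. Displacements are unfolded, and
they may be taken relative to the center of mass.

We begin with two known consequences of detailed balance \cite{Nagele}.
Consider the operators that map a function $f$ of the configuration to the
average of $e^{i{\bf k}\cdot\delta{\bf r}(t)}f(t)$ at a given initial
configuration. They form a semigroup of contractions. They are
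self-adjoint, because time reversal preserves the weight of a trajectory
and changes the sign of $\delta{\bf r}$. By the spectral theorem,
$F_s(k;t)=\int_0^\infty e^{-\lambda t}\nu_k(d\lambda)$ for a probability
measure $\nu_k$. Hence $F_s>0$, and Jensen's inequality gives
\begin{equation}\label{jensen}
F_s(k;t)\ge F_s(k;t_0)^{t/t_0},\qquad t\ge t_0>0 .
\end{equation}
Moreover, $\langle\delta r^2\rangle=\lim_{k\to0}6(1-F_s)/k^2$ is concave in
$t$ and vanishes at $t=0$. The ratio $\langle\delta r^2\rangle/t$ therefore
decreases to its limit, and
\begin{equation}\label{msd}
\langle\delta r^2(t)\rangle\ge6Dt .
\end{equation}

Our first main result is that, for all $t\ge t_0>0$,
\begin{equation}\label{gam}
\gamma(t)+1\ge k_0^2Dt_0\,F_s(k_0;t_0)^{1+t/t_0}.
\end{equation}
At $t_0=\tau_\alpha$ the right-hand side is $Xe^{-1-t/\tau_\alpha}$. It
exceeds $4/3$ as long as $t/\tau_\alpha<\ln(3X/4)-1$. Therefore, for
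$X\ge10$,
\begin{equation}\label{main}
\tau_\gamma/\tau_\alpha\ge\ln(3X/4)-1 .
\end{equation}
The ratio cannot saturate unless $X$ remains bounded. If
$D\propto\tau_\alpha^{-1+\omega}$ with $\omega>0$, then $\tau_\gamma$ grows
at least as $\omega\tau_\alpha\ln\tau_\alpha$. By Eq.~(\ref{msd}) the mean
squared displacement at the onset diverges too, and it does so faster than
$D\tau_\alpha$.

To prove Eq.~(\ref{gam}) we average the identity
$\int_0^\infty e^{-zk}r^{-1}\sin(kr)\,dk=1/(r^2+z^2)$ and let
$z\downarrow0$. Since $F_s>0$, monotone convergence gives
\begin{equation}\label{inv}
\langle1/\delta r^2\rangle=\int_0^\infty kF_s(k;t)\,dk .
\end{equation}
Put $p=F_s(k_0;t_0)$ and $n=t/t_0\ge1$. The derivative of $kF_s$ with
respect to $k$ is $\langle\cos(k\delta r)\rangle\le1$. Thus
$kF_s(k;t_0)\ge k_0p-q$ at $k=k_0-q$, for $0\le q\le k_0p$. We keep only
this range in Eq.~(\ref{inv}) and use Eq.~(\ref{jensen}) together with
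$k^{1-n}\ge k_0^{1-n}$:
\begin{equation}
\langle1/\delta r^2\rangle\ge k_0^{1-n}\!\int_0^{k_0p}\!(k_0p-q)^n\,dq
=\frac{k_0^2p^{n+1}}{n+1}.
\end{equation}
Multiplying by $\langle\delta r^2\rangle/3\ge2Dnt_0$ and using
$2n\ge n+1$ proves Eq.~(\ref{gam}). The argument applies to any Markov
dynamics with detailed balance and a finite mean squared displacement.

More information about $F_s$ gives stronger bounds. If the relaxation is
stretched, $F_s(k_0;t)\ge f_0\exp[-(t/\tau_\alpha)^\beta]$, then the choice
$t_0=t$ gives
$\tau_\gamma/\tau_\alpha\ge[\frac12\ln(3f_0^2X/4)]^{1/\beta}$ whenever the
bracket exceeds 1. Alternatively, suppose that longer waves relax no
faster than the wave $k_0$, so that $F_s(k;\tau_\alpha)\ge1/e$ for
$k\le k_0$. Then Eqs.~(\ref{jensen}), (\ref{msd}) and (\ref{inv}) give
$\gamma+1\ge Xne^{-n}$ for $n=t/\tau_\alpha\ge1$. For $X\ge10$ this yields
\begin{equation}\label{mono}
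\tau_\gamma/\tau_\alpha\ge\ln(3X/4)+\ln\ln(3X/4).
\end{equation}

Detailed balance alone cannot give more. To see this, set $k_0=1$ and take
a particle with diffusion coefficient $b$ that also jumps at unit rate. The
jumps are Gaussian with variance $2Z$ per component. We choose $b=1/\ln Z$
and let $Z\to\infty$. This process obeys detailed balance, and
\begin{equation}
F_s(k;t)=\exp[-t(bk^2+1-e^{-Zk^2})]
\end{equation}
decreases with $k$. We have $1/\tau_\alpha=1+b-e^{-Z}$, $D=Z+b$ and
$\ln X=\ln Z+o(1)$. Given the Poisson number $j$ of jumps, the displacement
is Gaussian with variance $2V=2(bt+Zj)$ per component, so
$\gamma+1=\langle V\rangle\langle1/V\rangle$. For $j\ge1$ we use
$1/j\le1/(j+1)+3/[(j+1)(j+2)]$, where the right-hand side has average at
most $1/t+3/t^2$. Treating $j=0$ separately, we get
\begin{equation}
\gamma+1\le(1+Z/b)e^{-t}+(1+b/Z)(1+3/t).
\end{equation}
For $t\ge\ln(Z/b)+2$ this gives $\gamma\le e^{-2}+o(1)<1/3$. Hence
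\begin{equation}
\tau_\gamma/\tau_\alpha\le\ln X+\ln\ln X+3+o(1).
\end{equation}
The leading term of Eq.~(\ref{main}) is therefore optimal, and
Eq.~(\ref{mono}) is optimal up to an additive constant.

The same example separates the two indicators. Put
$\theta=V/\langle V\rangle$. At $\delta r^2=6\langle V\rangle$ we have
$P/P_G=\langle\theta^{-3/2}e^{3(1-1/\theta)/2}\rangle$. The function being
averaged is positive and exceeds $0.96$ for $|\theta-1|\le0.2$. The
variance of $\theta$ is at most $1/t$, so Chebyshev's inequality gives
$P/P_G\ge0.96(1-25/t)$. It follows that $\tau_F\le400$. Thus
$\tau_F/\tau_\alpha$ stays bounded while $\tau_\gamma/\tau_\alpha$
diverges. The two times behaved alike in Ref.~\cite{SF}, but they are not
equivalent in general.

We now return to Brownian dynamics and ask what controls $\tau_F$. Let
$\alpha_2=\frac35\langle\delta r^4\rangle/\langle\delta r^2\rangle^2-1$ be
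the usual non-Gaussian parameter. We show below that, as $t\to\infty$,
\begin{equation}\label{tails}
\langle\delta r^2\rangle-6Dt\to6D\tau_2,\qquad t\,\alpha_2(t)\to2\tau_4,
\end{equation}
with $\tau_2,\tau_4\ge0$, and we put $\tau_*=\tau_2+\tau_4$. We define the
crossover length $\Lambda$ by
\begin{equation}
\Lambda^2=\sup_{k,t>0}k^{-2}\left|F_s(k;t)-e^{-Dk^2t}\right| .
\end{equation}
It is the smallest length for which Fick's law holds at all times with an
error of at most $(k\Lambda)^2$. Our second main result is
\begin{equation}\label{second}
\tfrac15D\tau_*\le\Lambda^2\le10D\tau_* .
\end{equation}
Two numbers read from the long-time tails therefore bound the departure
from Fick's law at every wave number and every time.

The proof uses the harmonic coordinate of homogenization theory \cite{KV}.
Earlier convergence rates obtained with this coordinate rely on further
properties of the medium, such as bounds on its contrast
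\cite{Mourrat,Suslina}. Such bounds deteriorate upon cooling, and the point
of the argument below is to do without them.

Let $\nabla$ be $D_0^{1/2}$ times the gradient in configuration space. The
backward Smoluchowski operator is
$\Omega=\nabla^2-(\nabla U/k_BT)\cdot\nabla$. We write
$(f,g)=\langle\bar fg\rangle$ for the equilibrium scalar product and
$\|f\|$ for its norm, so that $-(f,\Omega g)=(\nabla f,\nabla g)$ for
periodic functions. Let $x$ be the unfolded coordinate of the tagged
particle along a fixed direction. Since $\Omega x$ is periodic with zero
mean, there is a smooth periodic function $\chi$ with
$\langle\chi\rangle=0$ and $\Omega(x+\chi)=0$. We define
\begin{equation}
m=x+\chi,\qquad h=\nabla m,\qquad a=|h|^2 .
\end{equation}
Along a trajectory, $m$ is a martingale with local diffusivity $a$, and
$\chi$ is bounded. Hence $D=\langle a\rangle>0$. Next, let $u$ be the
periodic solution of $-\Omega u=\tilde a\equiv a-D$ with
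$\langle u\rangle=0$, and put
\begin{equation}\label{B}
B=(\tilde a,u)=\|\nabla u\|^2
=\int_0^\infty\langle\tilde a(0)\tilde a(t)\rangle\,dt .
\end{equation}
As we will see, $B$ is the Burnett coefficient. Its sign is known for
periodic media \cite{Conca}, and the last expression is familiar from
models with a prescribed fluctuating diffusivity \cite{Miyaguchi}. Since
$(\tilde a,f)=(\nabla u,\nabla f)$, every smooth periodic $f$ obeys
\begin{equation}\label{dual}
|(\tilde a,f)|\le B^{1/2}\|\nabla f\| .
\end{equation}

We introduce $\nabla_k=\nabla+ikh$ and
\begin{equation}
\Omega_k=e^{-ikm}\Omega e^{ikm}=\Omega+2ik\,h\cdot\nabla-k^2a .
\end{equation}
Because $\Omega m=0$, we have $\langle h\cdot\nabla f\rangle=0$ for
periodic $f$. It follows that $\Omega_k$ is self-adjoint, with
$-(f,\Omega_kf)=\|\nabla_kf\|^2$. The function $e^{t\Omega_k}f$ is the
average of $e^{ik[m(t)-m(0)]}f(t)$ at a given initial configuration. In
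particular $|e^{t\Omega_k}1|\le1$, and the scattering function along the
chosen direction is
\begin{equation}\label{Fx}
F_x=(\phi,e^{t\Omega_k}\phi),\qquad\phi=e^{-ik\chi}.
\end{equation}

Fix $k>0$, use the time variable $s=Dk^2t$, and put
$v=e^{t\Omega_k}1-e^{-s}$. Then $|v|\le2$, $v(0)=0$, and
\begin{equation}\label{v}
\partial_sv=\frac{\Omega_kv}{Dk^2}-e^{-s}\frac{\tilde a}{D}.
\end{equation}
We abbreviate
\begin{equation}
\xi=k\sqrt{B/D},\qquad y=\|v\|,\qquad J=\frac{\|\nabla_kv\|}{k\sqrt D}.
\end{equation}
The key step is to estimate $\|hv\|$ without a pointwise bound on $a$. For
this we apply Eq.~(\ref{dual}) to $f=|v|^2$. The identity
$\nabla|v|^2=2\,{\rm Re}(\bar v\nabla_kv)$ gives
$\|\nabla|v|^2\|\le4\|\nabla_kv\|$, and so
\begin{equation}
\|hv\|^2=Dy^2+(\tilde a,|v|^2)\le D(y^2+4\xi J).
\end{equation}
Thus $\|hv\|\le\sqrt D\,(y+\xi+J)$. We now apply Eq.~(\ref{dual}) to $v$
itself, using $\|\nabla v\|\le\|\nabla_kv\|+k\|hv\|$, and obtain
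\begin{equation}\label{key}
|(\tilde a,v)|\le D\xi\,(2J+y+\xi).
\end{equation}

Equations (\ref{v}) and (\ref{key}) imply
$\frac12\partial_sy^2+J^2\le\xi e^{-s}(2J+y+\xi)$. Let
$\Gamma^2=\int_0^sJ^2ds'$, and let $Y$ be the maximum of $y$ on $[0,s]$.
Integration and the Schwarz inequality give
\begin{equation}\label{energy}
\tfrac12y^2+\Gamma^2\le\sqrt2\,\xi\Gamma+\xi(Y+\xi).
\end{equation}
Since $\sqrt2\,\xi\Gamma-\Gamma^2\le\xi^2/2$, evaluating this at the time
of the maximum gives $Y^2\le2\xi Y+3\xi^2$. Hence $Y\le3\xi$.
Equation~(\ref{energy}) then gives
$\Gamma^2\le\sqrt2\,\xi\Gamma+4\xi^2$, so $\Gamma\le2\sqrt2\,\xi$. Next,
averaging Eq.~(\ref{v}) and using $\Omega_k1=-k^2a$, we find
$\partial_s\langle v\rangle=-\langle v\rangle-(\tilde a,v)/D$. Therefore
\begin{equation}
|\langle v\rangle|\le\xi\!\int_0^s\!e^{s'-s}(2J+y+\xi)\,ds'
\le\xi(\sqrt2\,\Gamma+4\xi)\le8\xi^2 .
\end{equation}

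It remains to restore $\chi$. Write $\phi=1+\eta$ and $\sigma=\|\eta\|$.
Then $\sigma^2\le k^2\langle\chi^2\rangle$, and
$2\,{\rm Re}\langle\eta\rangle=-\sigma^2$ because $|\phi|=1$.
Equation~(\ref{Fx}) becomes
\begin{equation}
F_x-e^{-s}=\langle v\rangle+2\,{\rm Re}(\eta,v)
+(\eta,e^{t\Omega_k}\eta)-\sigma^2e^{-s}.
\end{equation}
The last two terms add up to a number between $-\sigma^2$ and $\sigma^2$.
We conclude that
\begin{align}\label{dir}
|F_x-e^{-s}|&\le8\xi^2+6\xi\sigma+\sigma^2\nonumber\\
&\le10k^2\left(B/D+\langle\chi^2\rangle\right).
\end{align}

To identify the two constants we expand in $k$. On the torus, zero is a
simple isolated eigenvalue of $\Omega$, so analytic perturbation theory
applies \cite{Kato}. Uniformly for $k$ in a small complex disc, $F_x$
equals $A(k)e^{-\lambda(k)t}$ plus a remainder that decays exponentially in
$t$. Here $-\lambda$ is the perturbed eigenvalue. Substitution shows that
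its eigenfunction is $\psi=1-k^2u+O(k^3)$. For real $k$ we obtain
\begin{align}
\lambda&=k^2\langle a\psi\rangle/\langle\psi\rangle=Dk^2-Bk^4+O(k^5),
\nonumber\\
A&=|(\psi,\phi)|^2/\|\psi\|^2=1-k^2\langle\chi^2\rangle+O(k^3).
\label{pert}
\end{align}
The second and fourth cumulants of $\delta x$ are thus
$2Dt+2\langle\chi^2\rangle+o(1)$ and $24Bt+O(1)$. Cubic symmetry makes the
second cumulant independent of direction. The direction average of
$\langle\delta x^4\rangle$ is $\langle\delta r^4\rangle/5$. This proves
Eq.~(\ref{tails}), with $\tau_2=\langle\chi^2\rangle/D$ and
$\tau_4=\overline B/D^2$, where the bar is the average over directions.
Averaging Eq.~(\ref{dir}) now proves the upper bound in
Eq.~(\ref{second}).

Equation~(\ref{pert}) also shows that, as $t\to\infty$ at fixed $s$,
\begin{equation}\label{limit}
t\left[F_s(k;t)-e^{-s}\right]\to(\tau_4s^2-\tau_2s)\,e^{-s}.
\end{equation}
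Hence $\Lambda^2\ge De^{-s}|s\tau_4-\tau_2|$ for every $s>0$. The limit
$s\to0$ gives $\Lambda^2\ge D\tau_2$, and $s=1$ gives
$e\Lambda^2\ge D(\tau_4-\tau_2)$. Together these give
$(e+2)\Lambda^2\ge D\tau_*$, which completes the proof of
Eq.~(\ref{second}).

We can now bound the peak-height onset time. Smooth
$P(\log_{10}\delta r;t)$ with a fixed narrow kernel $W\ge0$ that is
infinitely differentiable, compactly supported and of unit integral. This
plays the role of a histogram bin. Let $H(t)$ be the height of the smoothed
peak and $H_G$ its Gaussian value. Let $\tau_F(\epsilon)$ be the time after
which $H\ge(1-\epsilon)H_G$. We claim that
\begin{equation}\label{peak}
\tau_F(\epsilon)\le C_W\frac{\tau_*}{\epsilon},\qquad
\lim_{\epsilon\to0}\epsilon\,\tau_F(\epsilon)=\kappa_W\tau_4 .
\end{equation}
The constants depend only on $W$, and $\kappa_W\to3/2$ as the kernel
shrinks.

To derive this, write the smoothed distribution as a function of
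$z=\log_{10}(\delta r/\sqrt{Dt})$:
\begin{equation}
P_W(z;t)=\int\frac{d^3q}{(2\pi)^3}\,\hat w_z(q)\,F_s(q/\sqrt{Dt};t).
\end{equation}
Here $\hat w_z$ is the rapidly decreasing Fourier transform of
$W(\log_{10}r-z)$. Replacing $F_s$ by $e^{-q^2}$ gives the Gaussian result
$P_W^G(z)$, which for narrow $W$ has a single maximum, at $z_G$. By
Eq.~(\ref{second}) the replacement changes $F_s$ by at most
$10q^2\tau_*/t$. Evaluating at $z_G$ gives
$H(t)\ge H_G(1-C_W\tau_*/t)$, which is the first claim.

The same bound justifies taking the limit (\ref{limit}) under the integral.
Uniformly on bounded intervals of $z$, we find
\begin{equation}
t\,(P_W-P_W^G)\to(\tau_4\partial_c^2+\tau_2\partial_c)\,
P_W^G(z-\tfrac12\log_{10}c)\big|_{c=1}.
\end{equation}
The scaled displacement converges in distribution to a Gaussian, so the
maximum of $P_W$ eventually stays in a bounded interval and tends to $z_G$.
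There the first derivative of $P_W^G$ vanishes. Hence
$t(1-H/H_G)\to\kappa_W\tau_4$, with
$\kappa_W=-(P_W^G)''(z_G)/[H_G(2\ln10)^2]$. This is the second claim. The
unsmoothed Gaussian curve is proportional to $\rho^{3/2}e^{-\rho}$, with
$\rho=10^{2z}/4$, and for it this ratio equals $3/2$.

Smoothing cannot raise a maximum. We may therefore fix a kernel with
$H_G\ge0.95P_G$ and take $\epsilon=0.05$, to obtain
\begin{equation}\label{tauF}
\tau_F\le C\tau_*
\end{equation}
for the original 90\% criterion, with a universal constant $C$. Equations
(\ref{peak}) and (\ref{tauF}) bear on the debate of
Refs.~\cite{Rusciano,BFS}. The approach to Gaussian behavior is indeed
algebraic, but the amplitudes of the algebraic tails are times, and they
control the entire distribution. Equation~(\ref{peak}) is also consistent
with the nearly equal exponents found for the peak-height and kurtosis
onset times in Ref.~\cite{Das}.

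Next we compare $\Lambda$ with the length predicted in Ref.~\cite{BCG}. Let
$F_s(k_0;t_p)=p$, with $0<p<1$. There is a constant $c_p>0$, depending only
on $p$, such that
\begin{equation}\label{lower}
\tau_*\ge c_pt_p\quad\mbox{whenever}\quad k_0^2Dt_p\ge\ln(2/p).
\end{equation}
In particular, for $X\ge2$ we have $\tau_*\ge c_{1/e}\tau_\alpha$ and
$\Lambda^2\ge c_{1/e}D\tau_\alpha/5$. The predicted length is thus a
rigorous lower bound, up to a universal factor.

To show this, put $K=\frac14(3/p)^{11/3}$. If $k_0^2Dt_p\le K$, then
Eq.~(\ref{second}) at $k=k_0$ gives $p/2\le10K\tau_*/t_p$. Otherwise set
$R^2=(p/3)^{2/3}Dt_p$, so that $(2k_0R)^{-2/3}\le p/3$. For every $r$,
\begin{equation}
\frac{\sin k_0r}{k_0r}\le e^{-r^2/4R^2}+(2k_0R)^{-2/3}.
\end{equation}
This follows from $1-e^{-r^2/4R^2}\le r^2/4R^2$ when $r^3\le4R^2/k_0$, and
from $\sin k_0r\le1$ otherwise. The Gaussian is an average of plane waves
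with mean $k^2$ equal to $3/(2R^2)$. Equation~(\ref{second}) then gives
\begin{equation}
\frac{2p}{3}\le\langle e^{-\delta r^2/4R^2}\rangle
\le\left(1+\frac{Dt_p}{R^2}\right)^{-3/2}+\frac{15D\tau_*}{R^2}.
\end{equation}
The first term on the right is below $p/3$, so
$\tau_*\ge(p/3)^{5/3}t_p/15$. The two cases prove Eq.~(\ref{lower}).

In summary, we have shown that the onset time $\tau_\gamma$ must outgrow
the $\alpha$ relaxation time in any Brownian liquid in which $D\tau_\alpha$
grows without bound. We found the slowest growth that detailed balance
allows. We have also determined the Fickian crossover length, up to a
universal factor, from the second and fourth moments, and we used it to
bound $\tau_F$. These results have limits. They constrain the behavior deep
in the supercooled regime, and their constants are too weak to reproduce
the ratios measured in Ref.~\cite{SF}. They neither establish nor exclude
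the power laws fitted in Refs.~\cite{SF,Das}. For the peak height, our
lower bound concerns the limit of a strict threshold rather than the value
of 90\%. The proofs do not cover Newtonian dynamics. Although the constants
are independent of $N$, the time $\tau_*$ is that of the system at hand,
and we have not proved that it has a finite limit as $N\to\infty$.

We close with a remark on the lifetime of dynamic heterogeneities and on
time-temperature superposition. The jump process considered above has
independent increments, so it keeps no memory of which particles were slow.
Yet its ratio $\tau_\gamma/\tau_\alpha$ diverges. Growth of this ratio is
therefore not by itself evidence of long-lived heterogeneities. The time
$\tau_4$ is more directly related to them, since by Eq.~(\ref{B}) it is the
integrated autocorrelation of the relative local diffusivity. By
Eq.~(\ref{lower}), $\tau_*/\tau_\alpha$ must diverge if $X\ge2$ and the
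relaxation broadens without limit, in the sense that
$t_{0.1}/\tau_\alpha\to\infty$.

\end{document}
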